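\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}

\title[Exact differentials in families]{Exact differentials in families, minimal surfaces and null embeddings of the universal punctured curve}
\author{Claude}
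\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two applications of a construction of meromorphic differentials with prescribed periods on the universal family $V(g,n)$ of $n$-punctured genus $g$ curves over Teichm\"uller space. They answer questions of Forstneri\v{c} and of Alarc\'on and Forstneri\v{c}.

\smallskip\noindent
\textbf{Minimal surfaces:} There is a holomorphic map $V(g,n)\to\CC^3$ that is a proper algebraic null immersion on every fibre. For any flux there is a pluriharmonic map $V(g,n)\to\RR^3$ that realises every fibre as a complete minimal surface of finite total curvature with that flux.

\smallskip\noindent
\textbf{Null embeddings:} For every $N\geq4$ there is a holomorphic map $V(g,n)\to\CC^N$ that is a full proper algebraic null embedding on every fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complement of $n\geq1$ points in a compact Riemann surface $C$ of genus $g$. A function or differential on $X$ is \emph{algebraic} if it is holomorphic on $X$ and meromorphic on $C$. A \emph{null differential} is a tuple $\Phi=(\phi_1,\dots,\phi_N)$ of holomorphic differentials on $X$ with no common zero and
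\[
\phi_1^2+\dots+\phi_N^2=0.
\]
We call it \emph{full} if the $\phi_j$ are linearly independent. If $\Phi$ is exact, its primitive is a \emph{null immersion} $X\to\CC^N$. If the periods of $\Phi$ are imaginary, then $\re\int\Phi$ is a conformal minimal immersion $X\to\RR^N$, and the imaginary parts of the periods form its \emph{flux}. This minimal surface is complete and of finite total curvature precisely when $\Phi$ is algebraic with a pole at every puncture \cite{O,AFL}.

For a single curve the existence theory is well developed. Pirola \cite{P} proved that every $X$ is a complete minimal surface of finite total curvature in $\RR^3$. Approximation, interpolation and control of the flux were obtained in \cite{ACL,ALo}, and extended to more general directed immersions in \cite{ALa}.

Now let the curve vary. For $2g-2+n>0$, let $V(g,n)\to T(g,n)$ be the universal family of $n$-punctured curves over Teichm\"uller space. Forstneri\v{c} \cite{F3} proved that $V(g,n)$ is Stein, and that for some $N$ it has a holomorphic map to $\CC^N$ which is a proper algebraic embedding on each fibre. He also constructed fibrewise algebraic maps from $V(g,n)$ to the punctured null quadric. This raises the question of whether the period conditions can be met too \cite[\S4]{F3}. Alarc\'on and Forstneri\v{c} \cite[\S1]{AF} ask for the version with embeddings.

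\medskip\noindent
\textbf{The period problem for the universal family.} Is there a holomorphic map $V(g,n)\to\CC^N$ whose restriction to every fibre is a proper algebraic null immersion? Can these restrictions be embeddings?
\medskip

If one asks nothing of $N$ and allows the image to lie in an isotropic subspace, then the embedding $F$ of \cite{F3} gives the solution $(F,\ii F)$. The resulting minimal surfaces are just the original complex curves. The substance of the problem is to find full solutions in small dimension, and above all to find minimal surfaces in $\RR^3$.

The closest results concern continuous families. Forstneri\v{c} \cite{F2} constructed continuous families of null immersions and minimal immersions for varying complex structures. Alarc\'on and Forstneri\v{c} \cite{AF} made them proper when the parameter space is compact. These constructions give neither finite total curvature nor holomorphic dependence on the parameter.

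We work with a \emph{family of punctured curves}
\[
\pi:\X=\cC\setminus D\longrightarrow B.
\]
Here $\pi:\cC\to B$ is a proper holomorphic submersion whose fibres $C_t$ are connected curves of genus $g$, and $D$ is the union of $n\geq1$ disjoint holomorphic sections $p_1,\dots,p_n$. We write $X_t$ for the fibres of $\X$ and $b=\dim B$. When $B$ is contractible, the groups $H_1(X_t,\ZZ)$ are all identified with one lattice $H$. Teichm\"uller space is contractible and Stein \cite{BE,N}, so the results below apply to $V(g,n)$.

\subsection{Minimal surfaces}
Our first result solves the period problem in dimension three, with arbitrary periods.

\begin{restatable}{thm}{Periods}\label{thm:periods}
Let $\X\to B$ be a family of punctured curves over a contractible Stein manifold, and let $P:B\to\Hom(H,\CC^3)$ be holomorphic. There is a holomorphic family $\Phi_t$ of full algebraic null differentials on the curves $X_t$ such that
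\[
\int_\gamma\Phi_t=P(t)(\gamma)\qquad\text{for all }t\in B,\ \gamma\in H.
\]
At every puncture $\Phi_t$ has a pole of order exactly $2\mu$, where $\mu\geq 1$ depends only on $g,n,b$ and satisfies $\mu\leq c\,n^2(g+n)^2(g+n+b)$ for an absolute constant $c$.
\end{restatable}

\begin{restatable}{cor}{Minimal}\label{cor:minimal}
Let $n\geq1$ and $2g-2+n>0$.
\begin{enumerate}
\item There is a holomorphic map $V(g,n)\to\CC^3$ whose restriction to every fibre is a full proper algebraic null immersion.
\item There is a real analytic map $Y:V(g,n)\times\Hom(H,\RR^3)\to\RR^3$ such that each $Y(\cdot,\mathfrak f)$ is pluriharmonic and restricts on every fibre to a complete proper conformal minimal immersion with flux $\mathfrak f$. All these surfaces have the same finite total curvature, which is $O(n^3(g+n)^3)$.
\end{enumerate}
\end{restatable}

The dimension three is optimal, since a null curve in $\CC^2$ lies in a line.

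\subsection{Null embeddings}
Removing double points by general position requires a target dimension that grows with the dimension of the base. We show that four dimensions always suffice.

\begin{restatable}{thm}{Embedding}\label{thm:embedding}
Let $\X\to B$ be a family of punctured curves over a contractible Stein manifold. For every $N\geq4$ there is a holomorphic map $F:\X\to\CC^N$ whose restriction to every fibre is a full proper algebraic null embedding.
\end{restatable}

This answers the question of \cite{AF}. If one forgets the null condition, it also shows that $N=4$ can be taken in \cite[Corollary 3.5]{F3} for all $g$ and $n$. We do not know whether embeddings exist for $N=3$; see Question~\ref{q:three}.

\subsection{Quadratic equations}
A null differential in $\CC^3$ is a quadratic expression in two spinors, so the period conditions are quadratic equations on a space of spinors. This is Pirola's approach for one curve \cite{P}. In a family two further difficulties appear. A solution must be selected holomorphically over the whole base. The spinors must also have no common zero on any fibre, although a common zero is only a codimension one condition.

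We handle the second difficulty by starting from a pair with no common zero and changing it only by elementary transformations. For the first we prove a general result. By a \emph{quadratic system} on a holomorphic vector bundle $W\to B$ we mean a holomorphic map $Q=(Q_1,\dots,Q_r):W\to\CC^r$ that is polynomial of degree at most two on each fibre. If $q_j$ is the quadratic part of $Q_j$, we set
\[
\rk Q=\min\Big\{\operatorname{rank}\Big(\sum_j\lambda_jq_j|_{W_t}\Big)\ \Big|\ t\in B,\ \lambda\in\CC^r\setminus\{0\}\Big\}.
\]

\begin{restatable}{thm}{Quadrics}\label{thm:quadrics}
Let $W$ be a holomorphic vector bundle on a Stein manifold $B$ of dimension $b$, and let $Q:W\to\CC^r$ be a quadratic system with $\rk Q\geq12r^2(r+b)$. Then $W$ has a holomorphic section $w$ with $Q(w)=0$.
\end{restatable}

No topological assumption is made here, and the varieties $\{Q=0\}\cap W_t$ may be singular. The induction on the number of equations, through subspaces on which the earlier forms vanish, goes back to Brauer \cite{Br} and Leep \cite{Le}. Rank hypotheses of this type are used in \cite{IL,LL} for weak approximation and for the connectivity of intersections of real quadrics. Our analytic input is Gromov's Oka principle for a single quadric.

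\section{Preliminaries}

\subsection{Stein manifolds}\label{stein}
We refer to \cite{F1} for the following facts. On a Stein manifold, every holomorphic vector bundle is a quotient of a trivial bundle, and every closed analytic subset is the zero set of finitely many holomorphic functions. If the manifold is contractible, all holomorphic vector bundles on it are trivial.

A surjection $\ell:W\to W'$ of holomorphic vector bundles on a Stein manifold splits. Hence for any holomorphic section $c$ of $W'$, the equation $\ell(w)=c$ has a holomorphic solution $w_0$, and its solutions form the affine subbundle $w_0+\ker\ell$. We use this without comment to solve linear equations that are surjective on every fibre.

We need the following case of Gromov's Oka principle \cite{G}; see \cite{FP} or \cite[Chapter 6]{F1} for a detailed proof. The dominating fibre spray required in these references is the composition of the flows of the given vector fields.

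\begin{thm}[Gromov]\label{oka}
Let $Z\to B$ be a surjective holomorphic submersion onto a Stein manifold. Suppose that finitely many $\CC$-complete holomorphic vector fields on $Z$ are tangent to the fibres and span the tangent space to the fibre at every point. If $Z\to B$ has a continuous section, then it has a holomorphic section.
\end{thm}

\subsection{Families of punctured curves}\label{families}
Except in Section~\ref{sec:quadrics}, the base $B$ is contractible and Stein. The pair $(\cC,D)$ is then a trivial smooth fibre bundle over $B$. In particular $H^2(\X,\ZZ)=0$, and the degree on a fibre identifies $H^2(\cC,\ZZ)$ with $\ZZ$. We write $K$ for the relative canonical bundle and $d$ for the differential along the fibres.

Let $L$ be a line bundle on $\cC$ of fibre degree greater than $2g-2$. By Grauert's theorem, $R^1\pi_*L=0$ and $\pi_*L$ is a vector bundle with fibres $H^0(C_t,L)$. Cartan's Theorem B then gives
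\begin{equation}\label{vanishing}
H^1(\cC,L)=0.
\end{equation}
For $k\geq2g$ we denote by $A_k$ the vector bundle $\pi_*\OO(kD)$.

\begin{defn}
A section of a line bundle $L$ over $\X$ is \emph{monic of order $k$} if it extends to a holomorphic section of $L(kD)$ that vanishes nowhere on $D$.
\end{defn}

The bundle $L(kD)|_D$ is trivial. If $\deg L+(k-1)n>2g-2$, then by \eqref{vanishing} every trivialisation of it extends to a monic section of order $k$. In particular, there are monic functions of every order $k\geq2g+1$. We fix a quotient $\zeta$ of monic functions of orders $2g+1$ and $2g+2$. Near $D$ it is a holomorphic coordinate along the fibres that vanishes on $D$. The coefficient of $\zeta^{-k}$ along $p_j$ in a monic function of order $k\geq2g+1$ can be prescribed to be any nonzero constant.

\begin{lem}\label{coprime}
If $s$ is a monic section of $L$ of order $k$, then some section $s'$ of $L((k+2g)D)$ has no common zero with $s$ on $\X$.
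\end{lem}

\begin{proof}
Let $E$ be the zero divisor of $s$ as a section of $L(kD)$. It is contained in $\X$, and it is proper over $B$ with finite fibres. Hence $E$ is a Stein space. As $H^2(\X,\ZZ)=0$, we have $c_1(L|_E)=0$, so $L|_E$ is trivial by the exponential sequence and Theorem B. Consider
\[
0\longrightarrow\OO(2gD)\stackrel{s}{\longrightarrow}L((k+2g)D)\longrightarrow L|_E\longrightarrow0.
\]
By \eqref{vanishing}, a trivialising section of $L|_E$ lifts to the required $s'$.
\end{proof}

Put $r=2g+n-1$ and fix a basis of $H$. Integration over this basis gives holomorphic bundle maps
\[
\Per:\pi_*K(aD)\longrightarrow B\times\CC^r,\qquad a\geq1.
\]
For a section $\phi$ of $K(aD)$, let $\int\phi$ be the multivalued fibrewise primitive whose expansion along $p_1$ in powers of $\zeta$ and $\log\zeta$ has no constant term. Its local branches are holomorphic on $\X$. If $\Per\phi=0$, it is single valued and is a section of $\OO((a-1)D)$.

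\subsection{Null differentials and spinors}\label{spinors}
The bundle $K(-(2g-2)p_1)$ has zero first Chern class, so it comes from the vector space $H^1(\cC,\OO)$ and has a square root. We may therefore fix a line bundle $S$ on $\cC$ with $S^2\cong K$. If $u,v$ are sections of $S$ on $\X$ with no common zero, then
\begin{equation}\label{spinor}
\Phi=\big(u^2-v^2,\ \ii\,(u^2+v^2),\ 2uv\big)
\end{equation}
is a null differential on each fibre. When its periods are imaginary, the Gauss map of $\re\int\Phi$ is $v/u$ and the total curvature is $-4\pi\deg(v/u)$. See \cite{KS,O}.

Suppose that a null differential with imaginary periods has a pole of order $m+1\geq2$ at a puncture. The leading term of its primitive is $a\zeta^{-m}$ with $a$ a nonzero null vector, and $|\re(a\zeta^{-m})|=|a||\zeta|^{-m}/\sqrt2$. Hence the corresponding end of the minimal surface is proper, and so complete.

\section{Periods of meromorphic differentials}

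In this section we fix one fibre $X=C\setminus D$ and write $A_k=H^0(C,\OO(kD))$. All bounds are independent of the fibre. For a finite, possibly empty, set $\Sigma\subset X$, let $[\phi]\in H^1(X,\Sigma;\CC)$ denote the relative period class of an algebraic differential $\phi$. Note that $[df]=0$ if $f$ vanishes on $\Sigma$.

\begin{lem}\label{surj}
Let $a\geq1$, let $\psi\in H^0(C,K(aD))$ be nonzero, and let $|\Sigma|\leq\nu$. If
\[
k\geq(n+1)a+8g+\nu,
\]
then the map $A_k\to H^1(X,\Sigma;\CC)$, $h\mapsto[h\psi]$, is surjective.
\end{lem}

\begin{proof}
The exact differentials in $H^0(C,K((2g+1)D))$ form the subspace $dA_{2g}$, which has codimension $r$ by Riemann--Roch. Hence every class in $H^1(X,\CC)$ is represented by some $\beta\in H^0(C,K((2g+1)D))$. A given relative class therefore equals $[\beta+df]$ for such a $\beta$ and any algebraic function $f$ taking certain values on $\Sigma$.

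Let $Z$ be the divisor of zeros of $\psi$ on $X$, so that $\deg Z\leq2g-2+an$. We require $f$ to take the given values on $\Sigma$ and $\beta+df$ to vanish on $Z$. These local conditions are compatible, since the second does not involve the values of $f$. Both are met by prescribing the restriction of $f$ to a divisor of degree at most $2\deg Z+\nu$. For $j=2a+6g+\nu$ we have $jn-2\deg Z-\nu>2g-2$, so a solution $f\in A_j$ exists.

The function $h=(\beta+df)/\psi$ is holomorphic on $X$, and $[h\psi]$ is the given class. At a puncture, $\psi$ has order of vanishing at most $2g-2+an-a$. The order of the pole of $h$ there is thus at most $j+1+2g-2+an-a\leq k$.
\end{proof}

It follows that the quadratic forms defined by periods have large rank.

\begin{lem}\label{rank}
Let $a\geq1$ and $\rho\geq0$, let $\psi\in H^0(C,K(aD))$ be nonzero, and let $\lambda\in\CC^r\setminus\{0\}$. If
\[
k\geq(n+1)(a+\rho+g)+8g,
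\]
then the quadratic form $h\mapsto\lambda\cdot\Per(h^2\psi)$ on $A_k$ has rank at least $\rho$.
\end{lem}

\begin{proof}
Otherwise the radical has codimension less than $\rho$. As $\dim A_{\rho+g}>\rho$, the radical contains a nonzero $h_0\in A_{\rho+g}$. Then $\lambda\cdot\Per(hh_0\psi)=0$ for all $h\in A_k$. This contradicts Lemma~\ref{surj} for the differential $h_0\psi$ and $\Sigma=\emptyset$.
\end{proof}

\section{Quadratic equations over Stein manifolds}\label{sec:quadrics}

In this section $B$ is any Stein manifold of dimension $b$, and sections are holomorphic unless stated otherwise. We write $\beta_j$ for the symmetric bilinear form with $\beta_j(w,w)=q_j(w)$. Translation by a section does not change the rank of a quadratic system. Restriction to a subbundle of codimension $c$ lowers it by at most $2c$, and omitting equations does not lower it.

We begin with a single form.

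\begin{lem}\label{oneform}
Let $q$ be a holomorphic quadratic form on a vector bundle $W\to B$.
\begin{enumerate}
\item If $\rk q\geq2b+1$, then $q(e)=1$ for some section $e$.
\item If $\rk q\geq2b+2$, then every $c\in\OO(B)$ equals $q(w)$ for some section $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Pulling back along a surjection from a trivial bundle preserves the rank, so for (1) we may assume $W=B\times\CC^M$. Let $Z=\{q=1\}$. We first find a continuous section of $Z\to B$.

Write $\re q_t(w)=\langle H_tw,w\rangle$, with $H_t$ a symmetric operator on $\RR^{2M}$. It has at least $2b+1$ positive eigenvalues, counted with multiplicity. Choose a smooth function $\chi$ on $\RR$ that is zero on $(-\infty,0]$ and positive elsewhere. The operator $T_t=\chi(H_t)$ depends smoothly on $t$, and its image is the sum of the positive eigenspaces of $H_t$. The set
\[
\{(t,w)\in B\times\RR^{2M}\mid T_tw=0\}
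\]
is locally contained in a smooth submanifold of codimension $2b+1$, cut out by independent rows of $T_t$. Such a submanifold has dimension $2M-1$. Hence the projection of this set to $\RR^{2M}$ has measure zero. Take $w_0$ outside the projection and put $f(t)=T_tw_0$. Then $\re q(f)>0$ everywhere, and $f/\sqrt{q(f)}$, with the principal square root, is a continuous section of $Z$.

By Euler's identity the fibre derivative of $q$ does not vanish on $Z$, so $Z\to B$ is a submersion. The vector fields
\[
\frac{\partial q}{\partial w_i}\frac{\partial}{\partial w_j}-\frac{\partial q}{\partial w_j}\frac{\partial}{\partial w_i}
\]
are linear on each fibre and hence complete. They preserve $q$ and span the tangent spaces to the fibres of $Z$. Theorem~\ref{oka} gives (1).

For (2), take $e$ as in (1). Its orthogonal complement is a subbundle on which $q$ has rank at least $2b+1$, so it has a section $e'$ with $q(e')=1$. Then
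\[
w=(e+\ii\,e')+\frac c4(e-\ii\,e')
\]
satisfies $q(w)=c$.
\end{proof}

Set $\rho_r=12r^2(r+b)$. For the induction we need solutions at which the fibre derivative $d_wQ$ has constant rank, so that its kernel is a subbundle.

\begin{lem}\label{regular}
Let $r\geq1$ and assume Theorem~\ref{thm:quadrics} for $r-1$ equations. If $Q:W\to\CC^r$ is a quadratic system with
\[
\rk Q\geq\rho_{r-1}+2r^2+b,
\]
then there is a section $w$ such that $Q_1(w)=\dots=Q_{r-1}(w)=0$ and $d_wQ:W\to B\times\CC^r$ is surjective.
\end{lem}

\begin{proof}
We claim that there are sections $u_1,\dots,u_r$ for which the $r^2$ linear forms $\beta_j(u_i,\cdot)$ are independent on every fibre. Fix a surjection $B\times\CC^M\to W$ and take the $u_i$ to be images of constant sections, parametrised by $\CC^{Mr}$. For a fixed $t$ and a fixed nonzero matrix $(\lambda_{ij})$, the relation
\[
\sum_{i,j}\lambda_{ij}\beta_j(u_i,\cdot)=0\quad\text{on }W_t
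\]
defines a linear subspace of $\CC^{Mr}$ of codimension at least $\rk Q$. So the analytic subset of $B\times\CC^{Mr}$ where the forms are dependent has dimension at most
\[
b+(r^2-1)+Mr-\rk Q<Mr.
\]
It does not project onto $\CC^{Mr}$, which proves the claim.

The $r^2$ equations $d_wQ_j(u_i)=\delta_{ij}$ are affine in $w$, with independent linear parts $2\beta_j(u_i,w)$. They define an affine subbundle of codimension $r^2$, at every point of which $d_wQ$ is surjective. If $r=1$, any section of it will do. Otherwise $(Q_1,\dots,Q_{r-1})$ has rank at least $\rho_{r-1}$ on this affine subbundle, and the assumption provides $w$.
\end{proof}

\Quadrics*

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. We have
\[
\rho_r-\rho_{r-1}\geq12r(r+b)\geq2r^2+b+2r(4b+5).
\]
Hence Lemma~\ref{regular} applies, on any subbundle of codimension at most $r(4b+5)$, to any system whose quadratic part is the restriction of $q=(q_1,\dots,q_r)$.

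First apply it to $Q$, obtaining a section $w_0$. Let $W_1=\ker d_{w_0}Q$, a subbundle of codimension $r$. For $e\in W_1$ we have
\begin{equation}\label{shift}
Q(w_0+e)=Q(w_0)+q(e).
\end{equation}

Put $k=2b+2$. For $i=1,\dots,k$ we construct sections $e_i,e_i'$ of $W_i$ and a subbundle $W_{i+1}\subset W_i$ of codimension $2r$, as follows. Lemma~\ref{regular} for $q|_{W_i}$ gives a section $e_i$ such that $q_j(e_i)=0$ for $j<r$ and the $r$ forms $\beta_j(e_i,\cdot)$ are independent on $W_i$. Let $W_i'\subset W_i$ be their common kernel. Choose a section $a_i$ of $W_i$ with
\[
\beta_j(e_i,a_i)=0\quad(j<r),\qquad\beta_r(e_i,a_i)=1.
\]
Now apply Lemma~\ref{regular} to the system $q(a_i+\cdot)$ on $W_i'$. We obtain a section $e_i'$ of $a_i+W_i'$ such that $q_j(e_i')=0$ for $j<r$ and the forms $\beta_j(e_i',\cdot)$ are independent on $W_i'$. Let $W_{i+1}\subset W_i'$ be their common kernel. All these subbundles have codimension at most $r(2k+1)=r(4b+5)$ in $W$, as required.

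The pairs $(e_i,e_i')$ are mutually orthogonal for every $\beta_j$. Pull the forms back along the map $B\times\CC^{2k}\to W_1$ defined by these $2k$ sections. Then $q_1,\dots,q_{r-1}$ become zero. The matrix of $q_r$ becomes block diagonal with $k$ blocks of size two, each with off-diagonal entry $1$, so its rank is at least $k$ everywhere. Lemma~\ref{oneform}(2) gives a section $e$ of $W_1$ with
\[
q(e)=(0,\dots,0,-Q_r(w_0))=-Q(w_0).
\]
By \eqref{shift}, $w_0+e$ is a zero of $Q$.
\end{proof}

\begin{ex}
The bound on the rank must depend on $b$. Let $b$ be even, let $B=\{\sum z_j^2=1\}\subset\CC^{b+1}$, and let $q$ be the restriction of the standard quadratic form to the tangent bundle of $B$. Then $\rk q=b$. If a section $w$ satisfied $q(w)=1$, then $\re w$ would be a nowhere vanishing vector field on the real sphere $S^b\subset B$, which is impossible.
\end{ex}

\section{Null differentials with prescribed periods}

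We return to a family of punctured curves, with $r=2g+n-1$.

\Periods*

\begin{proof}
We seek $\Phi$ in the form \eqref{spinor}. The period conditions are equivalent to
\begin{equation}\label{three}
\Per(u^2)=P_1,\qquad\Per(uv)=P_2,\qquad\Per(v^2)=P_3,
\end{equation}
where the holomorphic maps $P_j:B\to\CC^r$ are linear combinations of the components of $P$. If $r=0$ these conditions are empty, and we take $h=h'=0$ below. Put $\rho=12r^2(r+b)+2r$.

Let $v_0$ be a monic section of $S$ of order $\mu_0=2g+1$. By Lemma~\ref{coprime}, there is a section $u_0$ of $S((\mu_0+2g)D)$ with no common zero with $v_0$ on $\X$.

We first solve the equation for $u^2$. Let
\[
k=(n+1)(2\mu_0+\rho+g)+8g,
\]
and fix a monic function $f$ of order $k+1$. For a section $h$ of $A_k$, put
\[
u=u_0+(f+h)v_0.
\]
For every $h$, the section $u$ is monic of order $\mu_1=\mu_0+k+1$ and has no common zero with $v_0$ on $\X$. The map $h\mapsto\Per(u^2)-P_1$ is a quadratic system on $A_k$ with quadratic part $\Per(h^2v_0^2)$. Since $v_0$ is monic, $v_0^2$ is a nonzero section of $K(2\mu_0D)$ on every fibre. Lemma~\ref{rank} shows that the system has rank at least $\rho$. By Theorem~\ref{thm:quadrics}, we can fix $h$ with $\Per(u^2)=P_1$.

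We now keep $u$ fixed and solve the other two equations. Let
\[
l=(n+1)(2\mu_1+\rho+g)+8g,
\]
and fix a monic function $f'$ of order $l+1$. For a section $h'$ of $A_l$, put
\[
v=v_0+(f'+h')u.
\]
For every $h'$, the section $v$ is monic of order $\mu=\mu_1+l+1$ and has no common zero with $u$ on $\X$. The equation $\Per(uv)=P_2$ is affine in $h'$. Its linear part $\Per(h'u^2)$ is surjective on every fibre by Lemma~\ref{surj}, so its solutions form an affine subbundle of codimension $r$ in $A_l$. The system $\Per(v^2)-P_3$ has quadratic part $\Per((h')^2u^2)$. By Lemma~\ref{rank}, its rank is at least $\rho$ on $A_l$, and hence at least $\rho-2r$ on this affine subbundle. Theorem~\ref{thm:quadrics} gives a section $h'$ that solves both equations.

Thus \eqref{three} holds and $\Phi$ has no zero on $\X$. The differentials $u^2,uv,v^2$ have poles of the distinct orders $2\mu_1<\mu_1+\mu<2\mu$ at every puncture of every fibre. So $\Phi_t$ is full and has poles of order exactly $2\mu$. The bound on $\mu$ follows from the formulas for $\rho$, $k$ and $l$.
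\end{proof}

\Minimal*

\begin{proof}
For (1), take $B=T(g,n)$ and $P=0$. The primitive $\int\Phi$ of \S\ref{families} is holomorphic on $V(g,n)$. On each fibre it is a full algebraic null immersion with a pole at every puncture, and hence it is proper.

For (2), pull the family back to $B=T(g,n)\times\Hom(H,\CC^3)$ and let $P$ be the second projection. Where $P=\ii\,\mathfrak f$ with $\mathfrak f$ real, the map $Y=\re\int\Phi$ is single valued. Locally it is the restriction of the real part of a holomorphic map, so it is real analytic, and pluriharmonic for fixed $\mathfrak f$. On each fibre it is a conformal minimal immersion with flux $\mathfrak f$, and it is proper and complete by \S\ref{spinors}.

As sections of $S(\mu D)$, the spinors $u$ and $v$ have no common zero on $C_t$. Hence the Gauss map has degree $g-1+n\mu$, and the total curvature is $-4\pi(g-1+n\mu)$. Since $\dim B=O(g+n)$, this is $O(n^3(g+n)^3)$.
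\end{proof}

\section{Null embeddings}

Our plan is to start from a fibrewise immersion $(x,y):\X\to\CC^2$ and a function $h$ for which $h\,dx$ and $h\,dy$ are exact. Their primitives $z_1,z_2$ satisfy
\begin{equation}\label{null4}
dx\,dz_2-dy\,dz_1=0,
\end{equation}
which is the null condition for a nondegenerate quadratic form on $\CC^4$. We then choose $h$ so that $(z_1,z_2)$ separates the double points of $(x,y)$. Removing double points by an Oka principle for sections that avoid a subvariety is the method of Eliashberg and Gromov \cite{EG}. To carry it out with poles of bounded order, we need the double points to be finite over the base.

\begin{lem}\label{plane}
There are monic functions $x,y$ of coprime orders $2\leq k<m$ such that $dx$ and $dy$ have no common zero on $\X$, and
\[
\Delta=\{(p,q)\in\X\times_B\X\mid p\neq q,\ x(p)=x(q),\ y(p)=y(q)\}
\]
is an analytic set, proper and finite over $B$. The set $\Sigma_t\subset X_t$ of points that occur in a pair of $\Delta_t$ has at most $(mn)^2$ elements.
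\end{lem}

\begin{proof}
Let $k=2g+2$, and choose $x$ with leading term $\zeta^{-k}$ along every $p_j$. Then $dx$ is monic of order $k+1$. By Lemma~\ref{coprime}, some section $\theta$ of $K((k+1+2g)D)$ has no common zero with $dx$ on $\X$.

Choose $m$ coprime to $k$ with $m-k-1\geq(n+1)(k+1)+8g$, and a monic function $f_0$ with leading term $j\zeta^{-(m-k)}$ along $p_j$. By Lemma~\ref{surj}, there is a section $f$ of $A_{m-k-1}$ such that
\[
\theta+(f_0+f)\,dx
\]
has no periods. Let $y$ be its primitive. Then $dx$ and $dy$ have no common zero, and the leading term of $y$ along $p_j$ is $(jk/m)\zeta^{-m}$.

We show that $\Delta$ is closed in $\cC\times_B\cC$. The map $(\pi,x,y)$ is an immersion of $\X$, hence locally injective, so $\Delta$ does not accumulate on the diagonal of $\X$. Suppose that pairs $(p,q)\in\Delta$ converge to a point outside $\X\times_B\X$. As $x(p)=x(q)$, both points tend to punctures. The function $y^k/x^m$ takes the value $(jk/m)^k$ along $p_j$, so they tend to the same puncture. Near it, choose a coordinate $\xi$ along the fibres with $x=\xi^{-k}$. After passing to a subsequence, $\xi(q)=\varepsilon\xi(p)$ for a fixed $k$th root of unity $\varepsilon\neq1$. Then $y(q)/y(p)\to\varepsilon^{-m}\neq1$, a contradiction.

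Hence $\Delta$ is analytic and proper over $B$. Its fibres are compact analytic subsets of the affine surfaces $X_t\times X_t$, so they are finite. In particular, $(x,y)$ maps $X_t$ birationally onto a plane curve of degree at most $mn$. The multiplicities $e$ of the singular points of this curve satisfy $\sum e(e-1)\leq(mn)^2$ by the genus formula. A point of multiplicity $e$ has at most $e$ preimages, which gives the bound on $|\Sigma_t|$.
\end{proof}

We fix such $x$ and $y$.

\begin{lem}\label{pair}
There is an $l_0$ such that for all $l\geq l_0$ and all $t\in B$, the map
\[
(A_l)_t\longrightarrow H^1(X_t,\Sigma_t;\CC)^2,\qquad h\longmapsto([h\,dx],[h\,dy]),
\]
is surjective.
\end{lem}

\begin{proof}
We work on one fibre, and \emph{bounded} means bounded in terms of $g,n,k,m$. By Lemma~\ref{surj}, the first component can be prescribed using a function with poles of bounded order. It remains to realise each pair $(0,\alpha)$.

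Let $E$ be the zero divisor of $dx$ on $X_t$, and let $s=dy/dx$. The function $s$ has polar divisor $E+(m-k)D$ and is not constant. By Riemann--Roch, there is a nonzero algebraic function $a$ on $X_t$, with poles of bounded order, that vanishes on the divisor $2E+\Sigma_t$. Then $a\,ds$ is a nonzero algebraic differential on $X_t$ with poles of bounded order. Lemma~\ref{surj} gives an algebraic function $f$, with poles of bounded order, such that $[fa\,ds]=-\alpha$.

Put $h=d(af)/dx$. Since $af$ vanishes on $2E$, this function is holomorphic on $X_t$, and its poles have bounded order. We have
\[
h\,dx=d(af),\qquad h\,dy=d(saf)-fa\,ds.
\]
Both $af$ and $saf$ are holomorphic on $X_t$ and vanish on $\Sigma_t$. Hence $([h\,dx],[h\,dy])=(0,\alpha)$.
\end{proof}

\begin{lem}\label{separate}
For every $l\geq\max(l_0,2g)$ there is a monic function $h$ of order $l+1$ such that $h\,dx$ and $h\,dy$ are exact on every fibre and
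\[
\Big(\int_p^qh\,dx,\ \int_p^qh\,dy\Big)\neq(0,0)\qquad\text{for all }(p,q)\in\Delta.
\]
\end{lem}

\begin{proof}
Fix a monic function $f_0$ of order $l+1$. By Lemma~\ref{pair}, the equations $\Per(h\,dx)=\Per(h\,dy)=0$ cut out an affine subbundle of $f_0+A_l$. We identify it with $B\times\CC^M$ by a holomorphic map that is affine on the fibres. For $\delta=(p,q)\in\Delta_t$, the two integrals in the statement define an affine map
\[
I_\delta:\CC^M\longrightarrow\CC^2,
\]
which depends holomorphically on $\delta$. Its linear part $L_\delta$ is surjective by Lemma~\ref{pair}. As $\Delta\to B$ is proper, the set
\[
R=\{(t,h)\in B\times\CC^M\mid I_\delta(h)=0\text{ for some }\delta\in\Delta_t\}
\]
is closed and analytic. We need a holomorphic section of $Z=(B\times\CC^M)\setminus R\to B$, and we verify the hypotheses of Theorem~\ref{oka}.

\emph{A continuous section.} The family is topologically trivial, and its fibre embeds in $\RR^3$. So there is a continuous map $e:\X\to\CC^2$ that is injective on every fibre. Consider the condition
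\begin{equation}\label{convex}
\re\big\langle I_\delta(h),\,e(q)-e(p)\big\rangle>0\qquad\text{for all }\delta=(p,q)\in\Delta_t,
\end{equation}
with the standard Hermitian product on $\CC^2$. It has a solution for each $t$, because by Lemma~\ref{pair} we can make the absolute periods vanish and the relative periods equal to $e(q)-e(p)$. The condition is convex in $h$. It is open in $(t,h)$, since $\Delta$ is proper over $B$. A partition of unity therefore gives a continuous section satisfying \eqref{convex}. This section lies in $Z$, and in particular $Z\to B$ is surjective.

\emph{Complete vector fields.} For a nonzero $v\in\CC^M$, let
\[
R_v=\{(t,h)\mid\det\big(I_\delta(h),L_\delta(v)\big)=0\text{ for some }\delta\in\Delta_t\}.
\]
This closed analytic set contains $R$ and is invariant under translation by $\CC v$. It is thus the preimage of a closed analytic subset of the Stein manifold $B\times(\CC^M/\CC v)$. So it is the common zero set of finitely many holomorphic functions $\varphi$ that are invariant under $\CC v$. Each vector field $\varphi v$ is complete, with flow
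\[
(t,h)\longmapsto(t,h+\tau\varphi(t,h)v),\qquad\tau\in\CC.
\]
This flow fixes $R$ pointwise and hence preserves $Z$.

Let $\nu=(mn)^4$, an upper bound for $|\Delta_t|$. Choose $\nu(M-1)+M$ vectors $v$, any $M$ of which are independent. Let $(t,h)\in Z$. For each $\delta\in\Delta_t$ we have $I_\delta(h)\neq0$ and $L_\delta$ surjective, so the equation $\det(I_\delta(h),L_\delta(v))=0$ defines a hyperplane in $\CC^M$. This hyperplane contains at most $M-1$ of the chosen vectors. Hence $(t,h)\notin R_v$ for at least $M$ of them, and the corresponding fields $\varphi v$ span $\CC^M$ at $(t,h)$. Theorem~\ref{oka} now applies.
\end{proof}

\Embedding*

\begin{proof}
Take $l\geq\max(l_0,m+2Nk)$ and $h$ as in Lemma~\ref{separate}. Let $z_1=\int h\,dx$ and $z_2=\int h\,dy$. These are monic functions of orders $k+l+1$ and $m+l+1$. On every fibre the algebraic map $(x,y,z_1,z_2)$ is proper because $x$ is monic, an immersion by Lemma~\ref{plane}, and injective by Lemma~\ref{separate}.

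Let $G$ be the polynomial with $G(0)=0$ and $G'(x)=\sum_{j=2}^{N-3}j^2x^{2j-2}$, so that $G=0$ if $N=4$. Put
\[
F=\big(x,\ y,\ z_1,\ z_2-G(x),\ x^2,\dots,x^{N-3}\big):\X\longrightarrow\CC^N,
\]
where the list of powers is empty if $N=4$. This is again a proper algebraic embedding on every fibre. By \eqref{null4},
\[
dF_1\,dF_4-dF_2\,dF_3+\sum_{j=5}^N(dF_j)^2=0.
\]
The quadratic form on the left is nondegenerate, so after a linear change of coordinates $F$ is null for the standard form. Finally, $k$ does not divide $m$, and $l\geq m+2Nk$. Hence the $N$ components of $F$ have poles of distinct positive orders at each puncture, and $dF$ is full on every fibre.
\end{proof}

By \S\ref{spinors}, the real part of this null embedding is, on every fibre, a complete proper minimal surface of finite total curvature in $\RR^N$. The proof of Lemma~\ref{separate} varies two coordinates while keeping two others fixed, and it does not apply in $\CC^3$. One case therefore remains open.

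\begin{question}\label{q:three}
Can the null immersions of Corollary~\ref{cor:minimal}(1) be chosen to be injective on every fibre?
\end{question}

\end{document}
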